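\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}

\title{Unit area triangles in line arrangements:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erdős's question on repeated distances has a counterpart for lines: how many
triangles of unit area can $n$ lines in the plane form? Damásdi,
Martínez-Sandoval, Nagy and Nagy showed that the maximum is between
$\Omega(n^2)$ and $O(n^{9/4+\varepsilon})$, deriving the upper bound from the
incidence theorem of Sharir and Zahl.

We give a short direct proof, which also replaces the factor $n^\varepsilon$ by
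a power of $\log n$. It uses no incidence theorem. Apart from calculus and
Bézout's theorem, its only tool is polynomial partitioning of a finite point set.
\end{abstract}

\section{Introduction}

Many problems of combinatorial geometry ask how often a distance or an area can
be repeated. For triangles spanned by $n$ points, the study of repeated areas
goes back to Oppenheim and to Erdős and Purdy \cite{EP71}, and Raz and Sharir
\cite{RS17} proved the upper bound $O(n^{20/9})$. Our subject is the version in
which the sides are given instead of the vertices.

\begin{problem}
Estimate $f(n)$, the maximum number of triples that bound a triangle of area $1$
in a set of $n$ lines in the plane.
\end{problem}

Dumitrescu, Sharir and Tóth \cite{DST09} proved that $f(n)=\Omega(n^2)$ and
$f(n)=O(n^{7/3})$. The main result of Damásdi, Martínez-Sandoval, Nagy and Nagy
\cite{DMNN20} is that $f(n)=O(n^{9/4+\varepsilon})$ for every $\varepsilon>0$,
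together with a quadratic lower bound. We prove it in a slightly stronger form.

\begin{theorem}\label{main}
There is an absolute constant $c$ such that
$$f(n)=O\left(n^{9/4}\log^c n\right).$$
Moreover, $f(n)=\Omega(n^2)$.
\end{theorem}

Let us compare the proof with the existing one. In \cite{DMNN20} the triangles
are counted as incidences between $n$ points and $O(n^2)$ conics from a
four-parameter family, and the difficulty is carried by the incidence theorem of
Sharir and Zahl \cite{SZ17}. That theorem is proved in three stages. First the
curves are cut into pseudo-segments. This requires Guth's partitioning theorem
for varieties \cite{G15}, the elimination of depth cycles following Aronov and
Sharir \cite{AS18}, and the tangency bound of Ellenberg, Solymosi and Zahl
\cite{ESZ16}. Then the crossing lemma gives a weak incidence bound. Finally this
bound is amplified by partitioning the parameter space of the curves. Other
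cutting theorems, such as those of \cite{JJMT24,CZ26}, concern curves that meet
at most twice, whereas the curves arising here can meet three times.

We keep the translation to incidences, but replace the three stages by a direct
count. The points divide the curves into arcs, and we call a class of arcs with
the same two endpoints a \emph{bundle}. Put $k=n^{1/4}$, and ignore logarithms
for the moment. After deleting $kn^2$ arcs, only $n^2/k^2$ bundles remain. When
the slope is added as a third coordinate, a bundle behaves like a single point
of $\R^3$. So, at the cost of another $kn^2$ arcs, the bundles can be sorted into
groups of size $n^2/k^5$, with an average curve visiting at most $k$ groups. Two
bundles with no common endpoint determine the curve. Hence the number of arcs is
at most about
$$kn^2+\frac{n^2}{k^2}\cdot\frac{n^2}{k^5}=2n^{9/4}.$$

Several ingredients are borrowed. The slope coordinate comes from \cite{ESZ16},
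and the observation that it turns two arcs with common endpoints into a depth
cycle comes from \cite{SZ17}. Paying $O(D^2)$ cuts per curve for a polynomial of
degree $D$, in $O(\log\log n)$ rounds, follows \cite{AS18}. Tracking the signs of
all derivatives in one variable is the device of Thom's lemma, and our planar
step is the usual one from \cite{KMS12}. The change that shortens the proof is
to partition the bundles instead of the curves. This removes the need for
pseudo-segments, the crossing lemma, the tangency bound, Guth's theorem and the
parameter space.

Section 2 contains the proof of Theorem \ref{main}, and Section 3 lists some
questions that it leaves open.

\section{The number of unit area triangles}

We write $Z(F)$ for the zero set of a real polynomial $F$ on $\R^d$. The
\emph{cells} of $F$ are the connected components of $\R^d\setminus Z(F)$. We use
the following standard consequence of the ham sandwich theorem.

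\begin{theorem}[Guth and Katz {\cite[Theorem 4.1]{GK15}}]\label{partition}
There is a constant $C\ge1$ with the following property. For $d\in\{2,3\}$, every
finite set $Q\subset\R^d$ and every real $D\ge1$, there is a nonzero polynomial
of degree at most $D$, each of whose cells contains at most $C|Q|/D^d$ points
of $Q$.
\end{theorem}

\subsection{Reformulation with half-ellipses}

Fix $n$ lines, and rotate them so that none is vertical. Represent the line
$Y=xX+y$ by the point $(x,y)$, and let $P$ be the resulting set of $n$ points.

Take two points of $P$ with first coordinates $a<b$, and let $\lambda$ be the
affine function whose graph contains them. Let $(x,y)\in P$ with $a<x<b$, and
put $h=y-\lambda(x)$. If we translate the intersection of the first two lines to
the origin, the three lines become $Y=aX$, $Y=bX$ and $Y=xX+h$. The $Y$-axis
divides their triangle into two triangles with common base $|h|$ and heights
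$|h|/(x-a)$ and $|h|/(b-x)$. So its area is
$$\frac{h^2}{2}\,S(x),\qquad\text{where}\quad S(x)=\frac1{x-a}+\frac1{b-x}.$$
Reflecting the arrangement in the origin changes the sign of every $h$. We may
therefore assume that at least half of the unit area triangles have $h>0$. For
each of these, the point $(x,y)$ lies on the graph of
$$\varphi(x)=\lambda(x)+\sqrt{2/S(x)},\qquad a<x<b.$$
From now on a \emph{curve} means one of these graphs. There are fewer than $n^2$
curves, and it suffices to bound the number of their incidences with $P$.

Put $\rho=(b-a)/2$ and $x=(a+b)/2+\rho\cos\theta$, where $0<\theta<\pi$. Then
\begin{equation}\label{param}
\varphi=\lambda+\sqrt\rho\,\sin\theta,\qquad
\varphi'=\lambda'-\frac{\cot\theta}{\sqrt\rho},\qquad
\varphi''=-\left(\frac S2\right)^{3/2},
\end{equation}
the derivatives being taken with respect to $x$. Thus a curve is the upper half
of an ellipse whose leftmost and rightmost points are the two defining points.
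In particular, different pairs give different ellipses. (These are the duals of
the hyperbolas in \cite{DMNN20}.)

The \emph{lift} of a curve, or of a part of it, is the set of the corresponding
points $(x,\varphi(x),\varphi'(x))$ in $\R^3$. We call the third coordinate $z$.

\begin{lemma}\label{curves}
\begin{enumerate}
\item[(i)] Two curves have at most three common points, even if points of
tangency are counted twice.
\item[(ii)] A polynomial $F(x,y,z)$ of degree at most $D$ vanishes either on the
whole lift of a curve, or at no more than $4D$ points of it.
\item[(iii)] A nonzero polynomial $G(x,y)$ of degree at most $D$ vanishes
identically on at most $D$ curves.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Index the data of the two curves by $1$ and $2$. If the intervals
$(a_1,b_1)$ and $(a_2,b_2)$ are equal, then $\varphi_1-\varphi_2$ is a nonzero
affine function and we are done. If one interval properly contains the other,
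then $S_1-S_2$ has no zero. In the remaining case of overlapping intervals, we
may assume that $a_1<a_2<b_1<b_2$. Then
$$S_1-S_2=\frac{b_2-b_1}{(b_1-x)(b_2-x)}-\frac{a_2-a_1}{(x-a_1)(x-a_2)}$$
is strictly increasing on $(a_2,b_1)$. So in both cases \eqref{param} shows that
$(\varphi_1-\varphi_2)''$ has at most one zero, and Rolle's theorem gives the
claim.

(ii) By \eqref{param}, the function $(\sin\theta)^{\deg F}F(x,\varphi,\varphi')$
is a trigonometric polynomial in $\theta$ of degree at most $2D$.

(iii) By Bézout's theorem, $G$ is divisible by the quadratic equation of each of
the corresponding ellipses.
\end{proof}

\subsection{Arcs with common endpoints}

An \emph{arc} is the closed part of a curve between two consecutive points of
$P$ on it. The number of incidences exceeds the number of arcs by less than
$n^2$, so our task is to count arcs. We write $\hat\alpha$ for the lift of an arc
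$\alpha$.

The next lemma is the reason why arcs with the same endpoints can be treated as
one point of $\R^3$. Signs take the three values $-1$, $0$ and $1$.

\begin{lemma}\label{loop}
Let $\alpha$ and $\beta$ be different arcs with the same endpoints, and let
$F(x,y,z)$ be a polynomial. Suppose that each of
$F,\partial_zF,\partial_z^2F,\dots$ has constant sign on $\hat\alpha$ and has
constant sign on $\hat\beta$. Then either $\hat\alpha$ and $\hat\beta$ lie in the
same cell of $F$, or all of these polynomials vanish on
$\hat\alpha\cup\hat\beta$.
\end{lemma}

\begin{proof}
Let $\alpha$ and $\beta$ be parts of the graphs of $\varphi$ and $\psi$, and let
$u<v$ be the abscissae of two consecutive common points of these arcs. By
symmetry, assume that $\varphi>\psi$ on $(u,v)$. Then
$$\varphi'(u)\ge\psi'(u)\qquad\text{and}\qquad\varphi'(v)\le\psi'(v),$$
and one of these inequalities is strict by Lemma \ref{curves}(i). We obtain a
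closed path $\Lambda$ as follows. Follow $\hat\alpha$ from $x=u$ to $x=v$, move
in the $z$-direction to $\hat\beta$, follow $\hat\beta$ back to $x=u$, and move
in the $z$-direction to the starting point. Both moves in the $z$-direction go
\emph{upwards}, and at least one has positive length.

We claim that every $G=\partial_z^jF$ has constant sign on $\Lambda$. This is
clear for $j>\deg F$, and we use downward induction on $j$. As $\partial_zG$ has
constant sign on $\Lambda$, we may assume that $\partial_zG\ge0$ there, replacing
$G$ by $-G$ if necessary. The sign of $G$ does not change along the two lifts,
and it does not decrease during the two upward moves. Since the path is closed,
the sign is constant.

If $F$ is nonzero on $\Lambda$, then $\hat\alpha\cup\Lambda\cup\hat\beta$ is a
connected set avoiding $Z(F)$, which is the first alternative. Otherwise $F$
vanishes on a segment of positive length in the $z$-direction, and hence so does
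every $\partial_z^jF$. This segment meets both lifts, so the second alternative
holds.
\end{proof}

Let $\A$ be a family of arcs. A \emph{bundle} of $\A$ is a maximal subfamily
whose arcs have the same two endpoints. Its arcs lie on different curves. Let
$B(\A)$ be the number of bundles of $\A$, and let $N(\A)$ be the number of curves
that carry an arc of $\A$.

\begin{lemma}\label{count}
Every family $\A$ of arcs satisfies $|\A|\le 2N(\A)+B(\A)^2$.
\end{lemma}

\begin{proof}
On each curve, list the arcs of $\A$ from left to right. To every arc after the
second, assign the ordered pair consisting of the bundle of the first arc and
its own bundle. These two bundles have four distinct endpoints, which determine
the curve by Lemma \ref{curves}(i). So the assignment is injective.
\end{proof}

To use this estimate, we split a family into parts with few bundles.

\begin{lemma}\label{split}
Let $\A$ be a family of arcs, put $N=N(\A)$ and $B=B(\A)$, and let $D\ge1$. After
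deleting at most $16D^2N+2DB$ arcs, we can partition the rest into families
$\A_i$ such that
$$\sum_iN(\A_i)\le5DN,\qquad \sum_iB(\A_i)\le B,\qquad
\max_iB(\A_i)\le\frac{2CB}{D^3}.$$
\end{lemma}

\begin{proof}
Let $W$ be a common multiple of the sizes of the bundles. For each bundle, mark
$W$ points on the lifts of its arcs, the same number on each lift. Choose all
$WB$ marked points to be distinct, and apply Theorem \ref{partition} to them. We
get a nonzero polynomial $F$ of degree at most $D$ with at most $CWB/D^3$ marked
points in each cell.

Call an arc \emph{bad} if some $\partial_z^jF$ vanishes at a point of its lift,
but not on the whole lift of its curve. At most $D$ of these polynomials are
nonconstant, and a point belongs to at most two arcs of a given curve. So by
Lemma \ref{curves}(ii) there are at most $8D^2N$ bad arcs. We delete all bad
arcs, and all bundles in which at least half of the arcs are bad. This removes
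at most $16D^2N$ arcs. We also delete the bundles whose original size was at
most $2D$, which removes at most $2DB$ arcs.

Consider a surviving bundle. It retains more than half of its arcs, hence more
than $D\ge1$ arcs. None of these is bad, so Lemma \ref{loop} applies to any two
of them. Suppose that $F$ vanishes on one of their lifts. Then all
$\partial_z^jF$ vanish on all of their lifts, and therefore on the lifts of more
than $D$ whole curves. But the last nonzero polynomial among the $\partial_z^jF$
depends only on $x$ and $y$, so this contradicts Lemma \ref{curves}(iii). Thus
the first alternative of Lemma \ref{loop} holds for every pair, and the surviving
arcs of the bundle all lift into one cell.

Let $\A_i$ consist of the surviving arcs that lift into the $i$-th cell. By
Lemma \ref{curves}(ii), the lift of a curve meets at most $4D+1\le5D$ cells,
which gives the first inequality. The second holds because no bundle is divided
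between cells. The third holds because each bundle of $\A_i$ contributes more
than $W/2$ marked points to the $i$-th cell.
\end{proof}

\subsection{Bounds on $f(n)$}

\begin{proof}[Proof of Theorem \ref{main}]
Assume that $n\ge256$, and put $k=n^{1/4}$. For the upper bound we count the arcs
in three steps.

\emph{Reducing the number of bundles.} Apply Theorem \ref{partition} to $P$ with
$d=2$ and $D=k$, and delete the arcs that meet the zero set of the resulting
polynomial. By Lemma \ref{curves}(iii), at most $k$ curves lie in this zero set,
and they carry at most $kn$ arcs. By Lemma \ref{curves}(ii), any other curve
loses at most $8k$ arcs. So we delete $O(kn^2)$ arcs. Each remaining arc has both
endpoints in one cell, and a cell contains at most $Cn/k^2$ points of $P$. Hence
the remaining family has
$$B_0\le Cn^2/k^2$$
bundles.

\emph{Splitting.} Put $D_j=k^{2^{-j}}$ and $t=\lceil\log_2\log_2k\rceil$. Then
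$$D_j^2=D_{j-1},\qquad D_1D_2\cdots D_j=k/D_j,\qquad 1\le D_t\le2.$$
Start with the single family just obtained. In round $j=1,\dots,t$, apply Lemma
\ref{split} with $D=D_j$ to each current family. By induction, the families $\A$
present after $j\ge0$ rounds satisfy
\begin{equation}\label{rounds}
\begin{gathered}
\sum_\A N(\A)\le5^j\,\frac{k}{D_j}\,n^2,\qquad \sum_\A B(\A)\le B_0,\\
\max_\A B(\A)\le(2C)^j\left(\frac{D_j}{k}\right)^3B_0.
\end{gathered}
\end{equation}
The number of arcs deleted in round $j$ is therefore at most
$$16D_j^2\cdot5^{j-1}\frac{k}{D_{j-1}}\,n^2+2D_jB_0=O(5^jkn^2),$$
and all the rounds together delete $O(5^tkn^2)$ arcs.

\emph{Counting what is left.} Apply Lemma \ref{count} to each of the final
families. By \eqref{rounds} with $j=t$, they contain at most
$$2\sum_\A N(\A)+\max_\A B(\A)\cdot\sum_\A B(\A)
=O\left(5^tkn^2+(2C)^t\,\frac{n^4}{k^7}\right)$$
arcs. We have $kn^2=n^4/k^7=n^{9/4}$ and $t\le\log_2\log_2n$. So the total number
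of arcs, deleted or not, is $O(n^{9/4}\log^cn)$ with $c=\log_2\max\{5,2C\}$. The
same bound follows for the incidences, and hence for $f(n)$.

For the lower bound we use three families of parallel lines, as in
\cite{DST09,DMNN20}. Let $m=\lfloor n/4\rfloor$. Take the lines $X=i$ and $Y=j$
for integers $1\le i,j\le m$, and the lines $X+Y=s+\sqrt2$ for integers
$2\le s\le2m$. These are fewer than $n$ lines. For every pair $(i,j)$, the choice
$s=i+j$ gives a right triangle with both legs of length $\sqrt2$. Thus
$f(n)\ge m^2$.
\end{proof}

\section{Discussion and open problems}

The logarithmic factor comes from the repeated use of Lemma \ref{split}. A
polynomial of degree $D$ costs $O(D^2)$ arcs per curve, because its derivatives
have to be controlled as well. This prevents us from taking $D=k$ in a single
round, and each round loses a constant factor.

\begin{problem}
Is $f(n)=O(n^{9/4})$?
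\end{problem}

The geometry of triangles entered the upper bound only through Lemma
\ref{curves}. In particular, we did not use that the curves are indexed by pairs
of points from the very set $P$ whose incidences are counted. This additional
structure may help to narrow the gap between the exponents $2$ and $9/4$.

\begin{problem}
Is there a $\delta>0$ such that $f(n)=O(n^{9/4-\delta})$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AS18} B. Aronov and M. Sharir, Almost tight bounds for eliminating depth
cycles in three dimensions, \emph{Discrete Comput. Geom.} 59 (2018), 725--741.

\bibitem{CZ26} T. M. Chan and D. W. Zheng, Cutting circles and parabolas into
fewer pseudosegments, arXiv:2612.08300.

\bibitem{DMNN20} G. Damásdi, L. Martínez-Sandoval, D. T. Nagy and Z. L. Nagy,
Triangle areas in line arrangements, \emph{Discrete Math.} 343 (2020), 112105;
arXiv:1902.03166.

\bibitem{DST09} A. Dumitrescu, M. Sharir and Cs. D. Tóth, Extremal problems on
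triangle areas in two and three dimensions, \emph{J. Combin. Theory Ser. A} 116
(2009), 1177--1198.

\bibitem{ESZ16} J. S. Ellenberg, J. Solymosi and J. Zahl, New bounds on curve
tangencies and orthogonalities, \emph{Discrete Analysis} 2016:18.

\bibitem{EP71} P. Erdős and G. Purdy, Some extremal problems in geometry,
\emph{J. Combin. Theory Ser. A} 10 (1971), 246--252.

\bibitem{G15} L. Guth, Polynomial partitioning for a set of varieties,
\emph{Math. Proc. Cambridge Philos. Soc.} 159 (2015), 459--469.

\bibitem{GK15} L. Guth and N. H. Katz, On the Erdős distinct distances problem in
the plane, \emph{Ann. of Math.} 181 (2015), 155--190.

\bibitem{JJMT24} B. Janzer, O. Janzer, A. Methuku and G. Tardos, Tight bounds for
intersection-reverse sequences, edge-ordered graphs and applications,
arXiv:2411.07188.

\bibitem{KMS12} H. Kaplan, J. Matoušek and M. Sharir, Simple proofs of classical
theorems in discrete geometry via the Guth--Katz polynomial partitioning
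technique, \emph{Discrete Comput. Geom.} 48 (2012), 499--517.

\bibitem{RS17} O. E. Raz and M. Sharir, The number of unit-area triangles in the
plane: theme and variation, \emph{Combinatorica} 37 (2017), 1221--1240.

\bibitem{SZ17} M. Sharir and J. Zahl, Cutting algebraic curves into
pseudo-segments and applications, \emph{J. Combin. Theory Ser. A} 150 (2017),
1--35.

\end{thebibliography}

\end{document}
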